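\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Gromov hyperbolicity in subquadratic time\\ within bounded clique-width graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\Ot}{\tilde{\cal O}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\maketitle

\begin{abstract}
Fluschnik et al. ({\it WADS'17}) and Coudert et al. ({\it SODA'18}) computed the Gromov hyperbolicity $\delta$ in linear time on several classes of bounded clique-width. Their work left open whether linear, or even subquadratic, time is possible for bounded clique-width or bounded treewidth in general. For these graphs we know of no earlier bound better than the one for arbitrary graphs, whose exponent is at least $3.5$. We show that subquadratic time is possible. Given a $k$-expression or a tree decomposition of width $k$ of an $n$-vertex graph, we compute $\delta$ in randomized $2^{\Oh(k)}n^{9/5+\epsilon}$ time, and in deterministic $2^{\Oh(k)}n^{3/2+\epsilon}\sqrt{\delta+1}$ time. We also give an $\Oh(k^4n^2\log^5n)$-time algorithm. On the other hand, a quasi linear-time algorithm, even for bounded feedback vertex number, would detect triangles and $4$-cycles in almost linear time. The same reduction shows that our exponent $3/2$ cannot be lowered without beating the $\Oh(m^{3/2})$ bound for these two problems.
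\end{abstract}

\section{Introduction}\label{sec:intro}

We follow the terminology of~\cite{Die10}. Input graphs are undirected, connected and unweighted, except where weights are mentioned. Our subject is the {\em hyperbolicity}~\cite{Gro87}, a standard measure of how far the metric of a graph is from a tree metric. For four vertices of $G=(V,E)$, not necessarily distinct, let
$$\Delta(u_1,u_2,v_1,v_2)=d(u_1,u_2)+d(v_1,v_2)-\max\{d(u_1,v_1)+d(u_2,v_2),\ d(u_1,v_2)+d(u_2,v_1)\}.$$
The hyperbolicity $\delta=\delta(G)$ is half the maximum of $\Delta$. Brute force computes it in $\Oh(n^4)$ time. Fournier, Ismail and Vigneron~\cite{FIV15} lowered this to $\Oh(n^{3.69})$. Their exponent is $(5+\omega)/2$, where $\omega\ge2$ is the exponent of matrix multiplication.

\smallskip
Hyperbolicity has been a test case for the ``FPT in P'' program. Fluschnik et al.~\cite{FKM19} asked for which parameters it can be computed in linear time. They showed that this is so for the feedback edge number, the vertex cover number and the distance to cographs. Coudert, Ducoffe and Popa~\cite{CDP19} added split-width and modular-width, and outerplanar graphs were treated in~\cite{CCDL17}. All these classes have bounded clique-width. For clique-width itself, Coudert et al. obtained only a negative result: no $2^{o(k)}n^{2-\epsilon}$-time algorithm exists under the Strong Exponential-Time Hypothesis (SETH). This says nothing about constant $k$.

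They proved the same bound for the diameter, and there the case of constant $k$ is understood. Ducoffe~\cite{Duc20} computes the diameter in $2^{\Oh(k)}(n+m)^{1+o(1)}$ time from a $k$-expression, extending earlier results on treewidth~\cite{CaK09,AVW16,BHM20}. Does hyperbolicity also admit a quasi linear-time algorithm for constant $k$, or at least a truly subquadratic one? To our knowledge both questions were open even for treewidth, and no algorithm was known to run faster on these graphs than on arbitrary ones.

\paragraph{Results.} We answer the second question positively, and the first one negatively unless triangles can be detected in almost linear time. Below, $k$ is the clique-width or the treewidth.
\begin{enumerate}
\item Our main result is a randomized $2^{\Oh(k)}n^{9/5+\epsilon}$-time algorithm (Theorem~\ref{thm:main}). A deterministic variant takes $2^{\Oh(k)}n^{3/2+\epsilon}\sqrt{\delta+1}$ time (Theorem~\ref{thm:small}), which is better when $\delta$ is small.
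\item A simpler algorithm takes $\Oh(k^4n^2\log^5n)$ time (Theorem~\ref{thm:quad}). For treewidth, it allows arbitrary positive edge weights.
\item Detecting a $4$-cycle in a $4$-partite graph with $m$ edges reduces to hyperbolicity on graphs with $m^{1+\epsilon}$ vertices, bounded feedback vertex number and $\delta=\Oh(m^\epsilon)$ (Theorem~\ref{thm:hard}). With edge weights, 4SUM reduces to hyperbolicity on graphs of vertex cover number five (Theorem~\ref{thm:4sum}).
\end{enumerate}
Several standard hypotheses of fine-grained complexity have recently been refuted; see~\cite{AW26} and the account in~\cite{CIMY26}, which includes SETH. We therefore state our negative results as reductions. They do not determine the exact exponent of the problem (see Sec.~\ref{sec:pb}).

\paragraph{Overview of our techniques.} We start from the main idea of~\cite{Duc20}. A graph of clique-width $k$ can be split recursively along balanced cuts across which the distance $d(u,v)$ is a minimum of $\Oh(k)$ terms of the form $f(u)+g(v)$. Orthogonal range searching, as in~\cite{CaK09}, then groups the pairs according to the term that attains the minimum.

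The expression $\Delta$ involves six distances, but they do not play the same role. The four {\em sides} $d(u_i,v_j)$ have a negative sign. For each of them we may guess an intermediate node, a {\em hub}, because a wrong guess only lowers the value. Once the four hubs are fixed, the pairs $(u_1,u_2)$ and $(v_1,v_2)$ interact through two numbers only. This already gives quadratic time.

The two {\em diagonals} $d(u_1,u_2)$ and $d(v_1,v_2)$ must be exact, and this is where we use range searching. What remains resembles a weighted $4$-cycle problem, and we split the hubs into light and heavy ones in the manner of Alon, Yuster and Zwick~\cite{AYZ97}. Pairs below a light hub can be listed. Heavy hubs are few, but for each of them we must add up many sets of points in the plane. We show that only a narrow strip of each sum matters, which makes monotone max-plus convolution~\cite{CDXZ22,BDP24} efficient enough. We also show that the relevant Pareto fronts have $\Oh(\delta+1)$ points, which gives the deterministic bound.

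\paragraph{Notations.} The coordinates of $p\in\mathbb{R}^2$ are $p[1]$ and $p[2]$. A point $p$ is {\em dominated} by $q$ if $p[1]\le q[1]$ and $p[2]\le q[2]$. The {\em Pareto front} of a finite set consists of its points that are dominated by no other point of the set. We put $\val(p)=\min\{p[1],p[2]\}$ and $\val(P,Q)=\max\{\val(p+q)\mid p\in P,\ q\in Q\}$, which is $-\infty$ if a set is empty. We assume $n\ge2$ and $k\le n$. The notation $\Ot$ hides factors polynomial in $k$ and $\log n$. Throughout, $\epsilon>0$ is an arbitrarily small constant, on which hidden constants may depend.

\section{Clique-width and skeletons}\label{sec:skeleton}

Clique-width can be exponential in treewidth~\cite{CoR05}, so neither case of our results implies the other. This section gives one structure that covers both.

\paragraph{Clique-width expressions.} A {\em $k$-expression} builds a graph whose vertices carry labels from $\{1,\ldots,k\}$. Its operations are: create a vertex with a given label; take a disjoint union; add all edges between two distinct label classes; and rename a label into another. The clique-width of $G$ is the least $k$ for which some $k$-expression builds $G$.

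We say that $G$ is {\em given with width $k$} if it comes with a $k$-expression, or with a tree decomposition of width at most $k$ that has $\Oh(n)$ bags. Our running times do not include the $\Oh(k^2\lambda)$ time spent in Lemma~\ref{lem:skeleton} on reading this input, where $\lambda$ is its size. If only $G$ is given, a tree decomposition of width $2k+1$ can be found in $2^{\Oh(k)}n$ time~\cite{Kor21}. For clique-width $k$, a $(2^{k+1}-1)$-expression can be found in $\Oh(m)+f(k)n^{1+o(1)}$ time~\cite{KoS24}.

\paragraph{Skeletons.} We encode the cuts of the expression in a sparse digraph. Our construction joins two copies of the representation graph of~\cite{CHMPR15}. It takes the place of the distance-preserving gadgets of~\cite{Duc20}.

\begin{definition}\label{def:skeleton}
A {\em skeleton} of $G$ of width $w$ is a strongly connected digraph $D$ with arc weights in $\{0,1\}$ and $V\subseteq V(D)$, such that:
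\begin{enumerate}
\item $d_D(u,v)=d_G(u,v)$ for all $u,v\in V$;
\item every node $x$ of $D$ has an {\em anchor} $r_x\in V$ with $d_D(r_x,x)+d_D(x,r_x)\le2$;
\item the undirected graph underlying $D$ comes with a tree decomposition whose bags have size at most $w$, and whose tree $T$ has $\Oh(n)$ nodes and maximum degree at most three.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:skeleton}
If $G$ is given with width $k$, then a skeleton of width $w\le4k+1$ can be computed in $\Oh(k^2\lambda)$ time.
\end{lemma}

\begin{proof}
Given a tree decomposition, replace each edge of $G$ by two opposite arcs of weight one, and put $r_x=x$. Replace each tree node of large degree by a path of copies.

Given a $k$-expression, let $T$ be the binary tree formed by its creation and union operations. For $t\in V(T)$, let $V_{t,i}$ be the set of vertices that have label $i$ in the result of operation $t$. Consider the unary operations that follow $t$, up to the next union or the end of the expression. They send each label $i$ to some label $\rho_t(i)$. They join $V_{t,i}$ to $V_{t,j}$ for the pairs $(i,j)$ of some symmetric relation $J_t$, with $i\ne j$, and they add no other edge. Both $\rho_t$ and $J_t$ are computed in $\Oh(k^2)$ time per operation.

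Besides $V$, the digraph $D$ has nodes $t_i^\uparrow$ and $t_i^\downarrow$ for all $t$ and $i$. Its arcs are:
\begin{itemize}
\item $v\to t_i^\uparrow$ and $t_i^\downarrow\to v$, of weight $0$, if $t$ creates $v$ with label $i$;
\item $t_i^\uparrow\to p_{\rho_t(i)}^\uparrow$ and $p_{\rho_t(i)}^\downarrow\to t_i^\downarrow$, of weight $0$, where $p$ is the parent of $t$;
\item $t_i^\uparrow\to t_j^\downarrow$, of weight $1$, for $(i,j)\in J_t$.
\end{itemize}
Call a path from $u\in V$ to $v\in V$ {\em elementary} if it has at least one arc and no inner node in $V$. Such a path goes up, uses exactly one arc of weight one, and goes down. It exists if and only if $u\in V_{t,i}$ and $v\in V_{t,j}$ for some $t$ and some $(i,j)\in J_t$, that is, if and only if $uv\in E$. This proves Property 1.

With a forward and a backward search from $V$, delete all nodes that are on no elementary path. Now $D$ is strongly connected. A node on an elementary path from $u$ to $v$ lies on a closed walk of weight two through $u$, so $u$ is an anchor for it. Finally, the bag of $t$ consists of the remaining nodes created for $t$ and for its parent, together with $v$ if $t$ creates $v$.
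\end{proof}

From now on we fix a skeleton. We write $d$ for $d_D$, and $N=\Oh(wn)$ for the number of nodes of $D$. Note that $d$ is symmetric on $V$, but not on $V(D)$. By the triangle inequality, for all $u,u'\in V$ and every node $x$,
\begin{equation}\label{eq:lip}
|d(u,x)-d(u',x)|\le d(u,u')\qquad\text{and}\qquad|d(x,u)-d(x,u')|\le d(u,u').
\end{equation}

\paragraph{Centroid decomposition and hubs.} A {\em step} of the centroid decomposition of $T$ is a pair $(S,c)$, where $S$ is a subtree and $c$ is a centroid of $S$. The first step has $S=T$, and the decomposition recurses on the components of $S-c$. At each step, we arrange the nodes in the bag of $c$ that were not placed earlier into a chain. We hang this chain below the last node placed at an enclosing step. This defines a rooted forest on $V(D)$.

Let $\anc(x)$ be the set of ancestors of $x$, and let $s(x)$ be its number of descendants, both including $x$. Every node has at most $\ell=\Oh(w\log n)$ ancestors, so
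\begin{equation}\label{eq:sum}
\sum_xs(x)\le\ell N.
\end{equation}
If $x$ is placed at step $(S,c)$, then all bags containing $x$ belong to $S$. The two ends of an arc share a bag, so one of them is an ancestor of the other. It follows that every path of $D$ has a {\em top} node, which is an ancestor of all its nodes.

A {\em hub} of an ordered pair $(u,v)\in V\times V$ is a node $x\in\anc(u)\cap\anc(v)$ such that
$$d(u,x)+d(x,v)=d(u,v)<s(x).$$
The next lemma is the usual distance labeling by separators~\cite{GPPR04,Duc20}.

\begin{lemma}\label{lem:hub}
Every pair in $V\times V$ has a hub. After $\Oh(w\ell N)$ pre-processing time, the distance between any two nodes of $D$ can be computed in $\Oh(\ell)$ time.
\end{lemma}

\begin{proof}
Let $x$ be the top node of a shortest path from $u$ to $v$. This path has at most $s(x)$ nodes, and so its weight is less than $s(x)$. Thus $x$ is a hub.

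For each $x$, compute the distances $d_x$ from and to $x$ in the subgraph induced by its descendants. There are $\Oh(wN)$ arcs, and each one is scanned $\Oh(\ell)$ times. Considering top nodes again, $d(y,z)$ is the minimum of $d_x(y,x)+d_x(x,z)$ over $x\in\anc(y)\cap\anc(z)$.
\end{proof}

\section{A quadratic-time algorithm}\label{sec:quad}

We begin with the algorithm whose dependency on $k$ is polynomial, since it introduces the formula used later.

\begin{theorem}\label{thm:quad}
If an $n$-vertex graph $G$ is given with width $k$, then $\delta(G)$ can be computed in $\Oh(k^4n^2\log^5n)$ time. In the case of a tree decomposition, this also holds with positive edge weights.
\end{theorem}

A {\em key} is a tuple $X=(x_{11},x_{22},x_{12},x_{21})$ of nodes of $D$. We view $x_{ij}$ as a guess for a hub of $(u_i,v_j)$. Define two points of the plane by
\begin{align*}
p_X(u_1,u_2)&=\big(\,d(u_1,u_2)-d(u_1,x_{11})-d(u_2,x_{22}),\ \ d(u_1,u_2)-d(u_1,x_{12})-d(u_2,x_{21})\,\big),\\
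q_X(v_1,v_2)&=\big(\,d(v_1,v_2)-d(x_{11},v_1)-d(x_{22},v_2),\ \ d(v_1,v_2)-d(x_{21},v_1)-d(x_{12},v_2)\,\big).
\end{align*}

\begin{lemma}\label{lem:key}
For every key $X$ and all $u_1,u_2,v_1,v_2\in V$,
$$\val\big(p_X(u_1,u_2)+q_X(v_1,v_2)\big)\le\Delta(u_1,u_2,v_1,v_2).$$
Equality holds if each $x_{ij}$ is a hub of $(u_i,v_j)$.
\end{lemma}

\begin{proof}
The left-hand side is obtained from the definition of $\Delta$ by replacing each side $d(u_i,v_j)$ with $d(u_i,x_{ij})+d(x_{ij},v_j)$. This number is at least $d(u_i,v_j)$, and it equals $d(u_i,v_j)$ for a hub.
\end{proof}

\begin{lemma}\label{lem:val}
For two sets $P,Q\subset\mathbb{R}^2$ of total size $z$, we can compute $\val(P,Q)$ in $\Oh(z\log z)$ time.
\end{lemma}

\begin{proof}
Sort $Q$ by $q[1]-q[2]$. Store the prefix maxima of $q[1]$ and the suffix maxima of $q[2]$. We have $\val(p+q)=p[1]+q[1]$ if $q[1]-q[2]\le p[2]-p[1]$, and $\val(p+q)=p[2]+q[2]$ otherwise. Hence one binary search finds the best $q$ for each $p$.
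\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By Lemma~\ref{lem:hub}, we can tabulate all distances within $V$, and all distances between a vertex and its ancestors, in $\Oh(n^2\ell+n\ell^2)$ time. For each pair $(u_1,u_2)$, generate $p_X(u_1,u_2)$ for the at most $\ell^4$ keys with $x_{ij}\in\anc(u_i)$ for all $i,j$. For each pair $(v_1,v_2)$, generate $q_X(v_1,v_2)$ for the at most $\ell^4$ keys with $x_{ij}\in\anc(v_j)$ for all $i,j$. Sort the points by key, and apply Lemma~\ref{lem:val} to the two sets of each key. By Lemmas~\ref{lem:hub} and~\ref{lem:key}, the largest result is $2\delta$. The time is $\Oh(n^2\ell^4\log n)$.

With edge weights, let $D$ be $G$ with each edge replaced by two arcs of the same weight, and use Dijkstra's algorithm in Lemma~\ref{lem:hub}. The argument is unchanged, since it uses neither the anchors nor the inequality $d(u,v)<s(x)$.
\end{proof}

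\section{Below quadratic time}\label{sec:sub}

We now avoid listing all the diagonals.

\begin{theorem}\label{thm:main}
If an $n$-vertex graph $G$ is given with width $k$, then $\delta(G)$ can be computed in $2^{\Oh(k)}n^{9/5+\epsilon}$ time by a randomized algorithm that is correct with high probability.
\end{theorem}

\begin{theorem}\label{thm:small}
If an $n$-vertex graph $G$ is given with width $k$, then $\delta=\delta(G)$ can be computed deterministically in $2^{\Oh(k)}n^{3/2+\epsilon}\sqrt{\delta+1}$ time.
\end{theorem}

The second algorithm needs no advance knowledge of $\delta$, and it uses no algebraic subroutine.

\paragraph{Additional notations.} For a node $x$, let
$$R_x=\{v\in V\mid x\in\anc(v)\text{ and }d(v,r_x)\le2s(x)\}.$$
Clearly $|R_x|\le s(x)$. If $x$ is a hub of $(u,v)$, then $u,v\in R_x$. Indeed, $d(u,r_x)\le d(u,x)+d(x,r_x)\le s(x)+1$, and symmetrically for $v$.

\subsection{Orthogonal range queries}\label{sec:rq}

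The following lemma is the range searching step of~\cite{CaK09,Duc20}, with the analysis of~\cite{BHM20}. We need its output as an explicit cover, so we include a proof.

\begin{lemma}\label{lem:cover}
In $2^{\Oh(w)}n^{1+\epsilon}$ time we can compute triples $(A_i,B_i,h_i)$, with $A_i,B_i\subseteq V$ and $h_i\in V(D)$, such that:
\begin{enumerate}
\item the products $A_i\times B_i$ cover $V\times V$;
\item $d(u,v)=d(u,h_i)+d(h_i,v)$ for all $(u,v)\in A_i\times B_i$;
\item each vertex is in at most $\mu=2^{\Oh(w)}n^\epsilon$ of the sets $A_i$, and in at most $\mu$ of the sets $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider at most $2^g$ red and blue points in $\mathbb{R}^j$. We write the set of pairs (red, blue) in which the red point is coordinatewise at most the blue one as a union of products. If $j=0$, one product suffices. If $g=0$, there is no pair. Otherwise, sort by the last coordinate, with red first in case of ties, and cut the list into two halves. Recurse on each half. Also recurse on the lower red points together with the upper blue points, without their last coordinate. An upper red point and a lower blue point never form a valid pair, so this is correct.

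The number of calls that involve a given point satisfies $\nu(j,g)\le1+\nu(j,g-1)+\nu(j-1,g)$, with $\nu(0,g)=\nu(j,0)=1$. Hence $\nu(j,g)\le2\binom{j+g}{j}-1$. The binomial theorem gives $\binom{j+g}{j}(1-2^{-\epsilon})^j2^{-\epsilon g}\le1$, and so $\nu(j,g)\le2^{\Oh(j)}2^{\epsilon g}$.

Now assign each $v\in V$ to a node of $T$ whose bag contains it. Consider a step $(S,c)$, and let $Y$ be the bag of $c$. Let $U_0$ be the set of vertices assigned to $c$. Let $U_1,U_2,U_3$ be the sets assigned to the at most three components of $S-c$. If $a\ne b$ or $a=b=0$, then every path from $u\in U_a$ to $v\in U_b$ meets $Y$. Therefore $d(u,v)=\min_{h\in Y}\,(d(u,h)+d(h,v))$. A given $h\in Y$ attains this minimum if and only if
$$d(u,h)-d(u,y)\le d(y,v)-d(h,v)\qquad\text{for all }y\in Y.$$
This is a comparison between a red point for $u$ and a blue point for $v$, in dimension at most $w$. For each such $(a,b)$ and each $h\in Y$, we run the procedure above and attach $h$ to the resulting products.

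A pair $(u,v)$ is covered at the first step where its two nodes of $T$ do not fall into one component. Each vertex takes part in $\Oh(w\log n)$ runs, each with at most $2n$ points. The bounds follow after rescaling $\epsilon$.
\end{proof}

\subsection{Pareto fronts}\label{sec:front}

Fix the triples of Lemma~\ref{lem:cover}. For an index $i$ and nodes $y,z$, let $B(i,y,z)$ be the set of all $v\in B_i\cap R_y$ with $z\in\anc(v)$. Let $\Phi(i,y,z)$ and $\Phi'(i,y,z)$ be the Pareto fronts of the images of $B(i,y,z)$ under the maps
\begin{align*}
\beta(v)&=\big(d(h_i,v)-d(v,y),\ d(h_i,v)-d(v,z)\big),\\
\beta'(v)&=\big(d(h_i,v)-d(y,v),\ d(h_i,v)-d(z,v)\big),
\end{align*}
respectively. A vertex is in at most $\mu\ell^2$ of the sets $B(i,y,z)$. So all non-empty fronts can be computed in $\Ot(\mu n)$ total time. We store them in a dictionary, each sorted by its second coordinate. Let $\varphi$ be the largest size of a front.

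\begin{lemma}\label{lem:front}
$\varphi\le12\delta+15$.
\end{lemma}

\begin{proof}
For every node $x$ and every $v\in V$, we have $-d(x,r_x)\le d(v,x)-d(v,r_x)\le d(r_x,x)$. Thus $d(v,x)-d(v,r_x)$ stays in an interval of length two that does not depend on $v$. The same holds for $d(x,v)-d(v,r_x)$.

Let $a,b,c$ be the anchors of $h_i,y,z$, and put
$$S_a=d(v,a)+d(b,c),\qquad S_b=d(v,b)+d(a,c),\qquad S_c=d(v,c)+d(a,b).$$
Consider the three integers $\beta(v)[1]$, $\beta(v)[2]$ and $\beta(v)[1]-\beta(v)[2]$. Up to constants independent of $v$, and errors of absolute value at most two, they equal $S_a-S_b$, $S_a-S_c$ and $S_c-S_b$. The two largest of $S_a,S_b,S_c$ differ by at most $2\delta$. So there are three fixed intervals of length $4\delta+4$, one for each of our integers, such that for every $v$ some integer is in its interval.

Two distinct points of a Pareto front are ordered strictly, and oppositely, by their two coordinates. Hence they differ in all three integers, and the front has at most $3(4\delta+5)$ points. The proof for $\beta'$ is the same.
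\end{proof}

When $\delta$ is large, we use the following extension of the algorithm of Chi, Duan, Xie and Zhang~\cite{CDXZ22}.

\begin{lemma}[\cite{BDP24}]\label{lem:conv}
Let $f,g$ be non-increasing sequences of length at most $W$ with entries in $\{0,\ldots,M\}$. Their max-plus convolution $j\mapsto\max_{a+b=j}(f(a)+g(b))$ can be computed in time $W\sqrt M\log^{\Oh(1)}(WM)$ by a randomized algorithm that is correct with high probability.
\end{lemma}

We repeat each call $\Oh(k+\log n)$ times and take the majority, so that with high probability all calls are correct. Call two point sets {\em equivalent} if each point of either set is dominated by a point of the other. The link between sums of Pareto fronts and convolution is known; see~\cite{GKST26}.

\begin{lemma}\label{lem:sum}
Let $P,Q\subset\mathbb{Z}^2$ be non-empty. Suppose that, within each set, the first coordinates span an interval of length at most $M$, and the second ones an interval of length at most $W$, where $1\le M,W\le n^{\Oh(1)}$. A set equivalent to $P+Q$ can be computed in time
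$$\Ot\big(|P|+|Q|+\min\{|P||Q|,\,W\sqrt M\}\big).$$
\end{lemma}

\begin{proof}
Listing all sums gives the first bound. For the second, translate each set so that its first coordinates are in $[0,M]$ and its largest second coordinate is $W$. For $0\le a\le W$, let $f(a)=\max\{p[1]\mid p\in P,\ p[2]\ge a\}$, and define $g$ from $Q$ likewise. Both sequences are non-increasing. Let $e$ be their max-plus convolution. Each point $(e(j),j)$ is dominated by a point of $P+Q$. Conversely, $p+q$ is dominated by $(e(j),j)$ for $j=p[2]+q[2]$. We output these points, translated back.
\end{proof}

\subsection{Summaries of the diagonals}\label{sec:summary}

A key $X$ is {\em admissible} if $x_{12},x_{21}\in\anc(x_{11})$ and $s(x_{11})\le s(x_{22})$. In this subsection we fix an admissible key, and we write
$$x=x_{11},\qquad y=x_{22},\qquad s=s(x),\qquad t=s(y),\qquad\theta=d(x_{21},r_x)-d(r_x,x_{12}).$$
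The set $R_y$ may be much larger than $R_x$. The next lemma lets us work in a strip whose width depends only on $s$.

\begin{lemma}\label{lem:strip}
If each $x_{ij}$ is a hub of $(u_i,v_j)$, then $|p_X(u_1,u_2)[2]-\theta|\le5s$ and $|q_X(v_1,v_2)[2]+\theta|\le5s$.
\end{lemma}

\begin{proof}
We have $d(u_2,x_{21})=d(u_2,v_1)-d(x_{21},v_1)$ and $d(x_{12},v_2)=d(u_1,v_2)-d(u_1,x_{12})$. Therefore,
\begin{align*}
p_X(u_1,u_2)[2]&=\big(d(u_1,u_2)-d(v_1,u_2)\big)+\big(d(x_{21},v_1)-d(u_1,x_{12})\big),\\
q_X(v_1,v_2)[2]&=\big(d(v_1,v_2)-d(u_1,v_2)\big)-\big(d(x_{21},v_1)-d(u_1,x_{12})\big).
\end{align*}
In each line, the first bracket has absolute value at most $d(u_1,v_1)<s$. Since $u_1,v_1\in R_x$, the second bracket is within $4s$ of $\theta$ by~\eqref{eq:lip}.
\end{proof}

Consider the sets
\begin{align*}
P_X&=\{p_X(u_1,u_2)\mid u_1\in R_x,\ u_2\in R_y,\ x_{21}\in\anc(u_2)\},\\
Q_X&=\{q_X(v_1,v_2)\mid v_1\in R_x,\ v_2\in R_y,\ x_{12}\in\anc(v_2)\}.
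\end{align*}

\begin{definition}\label{def:summary}
A point set $P$ is a {\em summary} of $P_X$ if:
\begin{enumerate}
\item every point of $P$ is dominated by a point of $P_X$;
\item every $p\in P_X$ with $|p[2]-\theta|\le5s$ is dominated by a point of $P$.
\end{enumerate}
A summary of $Q_X$ is defined in the same way, with $-\theta$ in place of $\theta$.
\end{definition}

\begin{lemma}\label{lem:summary}
Given the fronts of Sec.~\ref{sec:front}, summaries of $P_X$ and $Q_X$ can be computed deterministically in $\Ot(\mu s\varphi)$ time, or with high probability in $\Ot(\mu st^{3/4})$ time.
\end{lemma}

\begin{proof}
We treat $P_X$ first. Scanning $R_x$, list the non-empty sets $A_i\cap R_x$ in $\Ot(\mu s)$ time. Discard the indices $i$ for which $B(i,y,x_{21})$ is empty. For each remaining $i$ and every $u\in V$, define
$$\alpha_i(u)=\big(d(u,h_i)-d(u,x),\ d(u,h_i)-d(u,x_{12})\big).$$
Let $P_i=\alpha_i(A_i\cap R_x)$. Let $\beta_i$ be the map $\beta$ for the triple $(i,y,x_{21})$, and let $\Phi_i=\Phi(i,y,x_{21})$. By Lemma~\ref{lem:cover}, $P_X$ is exactly the set of all points $\alpha_i(u_1)+\beta_i(u_2)$ with $u_1\in A_i\cap R_x$ and $u_2\in B(i,y,x_{21})$. Hence $\bigcup_i(P_i+\Phi_i)$ is a summary. Listing it takes $\Ot(\mu s\varphi)$ time, which proves the first bound.

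\smallskip
For the second bound we trim the fronts. By~\eqref{eq:lip}, each coordinate of a point of $P_i$ is within $4s$ of the same coordinate of $\alpha_i(r_x)$. So if $\alpha_i(u_1)+\beta_i(u_2)$ has its second coordinate within $5s$ of $\theta$, then $\beta_i(u_2)[2]$ belongs to the interval $I_i$ of radius $9s$ around $\theta-\alpha_i(r_x)[2]$.

Let $Q_i$ consist of the points of $\Phi_i$ with second coordinate in $I_i$. If $\Phi_i$ has points above $I_i$, then we also add the lowest of them, with its second coordinate reduced to $\max I_i$. This point has the largest first coordinate among those above $I_i$. Hence every $\beta_i(u_2)$ with second coordinate in $I_i$ is dominated by a point of $Q_i$. Also, every point of $Q_i$ is dominated by a point of $\Phi_i$. It follows that we get a summary by taking, for each $i$ with $Q_i\neq\emptyset$, any set equivalent to $P_i+Q_i$.

Put $a_i=|A_i\cap R_x|$ and $b_i=|B_i\cap R_y|$. We have $|P_i|\le a_i\le s$ and $|Q_i|\le\min\{b_i,18s+2\}$. A binary search extracts $Q_i$ in $\Ot(1+|Q_i|)$ time. By~\eqref{eq:lip}, the first coordinates in $Q_i$ are within $4t$ of $\beta_i(r_y)[1]$. As $s\le t$, Lemma~\ref{lem:sum} applies with $M=8t$ and $W=18s$. So index $i$ costs $\Ot(\min\{a_ib_i,s\sqrt t\})$ time. Finally, $\sum_ia_i\le\mu s$ and $\sum_ib_i\le\mu t$. The Cauchy--Schwarz inequality gives
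$$\sum_i\min\{a_ib_i,\,s\sqrt t\}\ \le\ (s\sqrt t)^{1/2}\sum_i\sqrt{a_ib_i}\ \le\ (s\sqrt t)^{1/2}\,\mu\sqrt{st}\ =\ \mu st^{3/4}.$$

For $Q_X$, repeat the argument with $-\theta$, the fronts $\Phi'(i,y,x_{12})$, and the maps
$$\alpha'_i(v)=\big(d(v,h_i)-d(x,v),\ d(v,h_i)-d(x_{21},v)\big).\qedhere$$
\end{proof}

\subsection{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
We compute the forest of Sec.~\ref{sec:skeleton}, the sets $R_x$, the triples of Lemma~\ref{lem:cover} and the fronts of Sec.~\ref{sec:front}. This takes $2^{\Oh(k)}n^{1+\epsilon}$ time, and it reveals $\varphi$. Let $\sigma$ be a threshold to be fixed below. A node $x$ is {\em light} if $s(x)\le\sigma$, and {\em heavy} otherwise.

\smallskip
{\bf The algorithm.} There are two phases. We output half of the largest value found in either.

{\it Phase 1.} Let $\Pi$ be the union of the sets $R_x\times R_x$ over all light nodes $x$. We create two kinds of points, each with a tag $(i,j,x_{12},x_{21})$.
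\begin{itemize}
\item Take any $(u_1,v_1)\in\Pi$ and any tag with $u_1\in A_i$, $v_1\in A_j$, $x_{12}\in\anc(u_1)$ and $x_{21}\in\anc(v_1)$. With $g=d(u_1,h_i)+d(v_1,h_j)$, create the {\em left} point
$$\big(g-d(u_1,v_1),\ \ g-d(u_1,x_{12})-d(x_{21},v_1)\big).$$
\item Take any $(u_2,v_2)\in\Pi$ and any tag with $u_2\in B_i$, $v_2\in B_j$, $x_{21}\in\anc(u_2)$ and $x_{12}\in\anc(v_2)$. With $g'=d(h_i,u_2)+d(h_j,v_2)$, create the {\em right} point
$$\big(g'-d(u_2,v_2),\ \ g'-d(u_2,x_{21})-d(x_{12},v_2)\big).$$
\end{itemize}
For each tag that occurs, apply Lemma~\ref{lem:val} to its left points and its right points.

{\it Phase 2.} For every admissible key $X$ such that $x_{22}$ is heavy, compute summaries $P$ of $P_X$ and $Q$ of $Q_X$ by Lemma~\ref{lem:summary}. Then compute $\val(P,Q)$ by Lemma~\ref{lem:val}.

\paragraph{Correctness.} We first check that no value exceeds $2\delta$. In Phase 2 this follows from Lemma~\ref{lem:key} and the first condition of Definition~\ref{def:summary}. In Phase 1, consider a left point and a right point with the same tag. By Lemma~\ref{lem:cover}, $g+g'=d(u_1,u_2)+d(v_1,v_2)$. So the first coordinate of their sum is $d(u_1,u_2)+d(v_1,v_2)-d(u_1,v_1)-d(u_2,v_2)$. The second one is at most $d(u_1,u_2)+d(v_1,v_2)-d(u_1,v_2)-d(u_2,v_1)$, with equality if $x_{12}$ and $x_{21}$ are hubs of $(u_1,v_2)$ and $(u_2,v_1)$. Thus the value of the sum is at most $\Delta(u_1,u_2,v_1,v_2)$, with equality in the latter case.

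Now let $\Delta(u_1,u_2,v_1,v_2)=2\delta$, and choose a hub $x_{ij}$ of each pair $(u_i,v_j)$. Exchanging $u_1$ with $u_2$, or $v_1$ with $v_2$, does not change $\Delta$. So we may assume that $x_{11}$ minimizes $s(\cdot)$ among the four hubs. Both $x_{11}$ and $x_{12}$ are ancestors of $u_1$, and $s(x_{12})\ge s(x_{11})$. Hence $x_{12}\in\anc(x_{11})$. Using $v_1$, we get $x_{21}\in\anc(x_{11})$ as well. So the key $X$ formed by these hubs is admissible. There are two cases.
\begin{itemize}
\item \underline{Case 1}: $x_{22}$ is light. Then so is $x_{11}$, and both $(u_1,v_1)$ and $(u_2,v_2)$ are in $\Pi$. Choose $i,j$ with $(u_1,u_2)\in A_i\times B_i$ and $(v_1,v_2)\in A_j\times B_j$. Phase 1 finds the value $2\delta$ for the tag $(i,j,x_{12},x_{21})$.
\item \underline{Case 2}: $x_{22}$ is heavy. Then Phase 2 examines $X$. We have $p_X(u_1,u_2)\in P_X$ and $q_X(v_1,v_2)\in Q_X$. By Lemma~\ref{lem:strip}, these points are dominated by points of the two summaries. By Lemma~\ref{lem:key}, Phase 2 finds the value $2\delta$.
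\end{itemize}

\paragraph{Complexity analysis.} By~\eqref{eq:sum}, $|\Pi|\le\sum_{x\text{ light}}s(x)^2\le\sigma\ell N$. Each pair yields at most $2\mu^2\ell^2$ points. So Phase 1 takes $\Ot(\mu^2\sigma N)$ time.

In Phase 2, there are at most $\ell^2$ admissible keys for given $x=x_{11}$ and $y=x_{22}$. The size of a summary is bounded by the time needed to compute it, so Lemma~\ref{lem:val} adds only a logarithmic factor. For a heavy $y$ we have $s(y)^{3/4}\le s(y)\sigma^{-1/4}$. With the randomized bound of Lemma~\ref{lem:summary}, and by~\eqref{eq:sum}, Phase 2 takes time
$$\Ot\Big(\mu\sum_xs(x)\sum_{y\text{ heavy}}s(y)^{3/4}\Big)=\Ot\big(\mu N^2\sigma^{-1/4}\big).$$
For $\sigma=N^{4/5}$, the total is $\Ot(\mu^2N^{9/5})$.

There are at most $\ell N/\sigma$ heavy nodes. So with the deterministic bound, Phase 2 takes $\Ot(\mu\varphi N^2/\sigma)$ time. For $\sigma=\sqrt{N\varphi}$, the total is $\Ot(\mu^2N^{3/2}\sqrt\varphi)$, and $\varphi=\Oh(\delta+1)$ by Lemma~\ref{lem:front}.

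Since $N=\Oh(kn)$ and $\mu=2^{\Oh(k)}n^\epsilon$, both theorems follow after rescaling $\epsilon$.
\end{proof}

\section{Hardness results}\label{sec:hard}

In the {\sc 4-Cycle} problem, we are given a graph with $m$ edges and no isolated vertex. Its vertices are split into four classes $W_1,C,W_2,C'$, and edges only join classes that are consecutive in this cyclic order. We must decide whether some $4$-cycle meets all four classes. Triangle detection is a special case: take four copies of the vertex set, copy the edges between three consecutive pairs of classes, and match equal vertices between the fourth pair. The classical algorithms for {\sc 4-Cycle} take time $\Oh(m^{3/2})$~\cite{AYZ97} and, with matrix multiplication, $m^{(4\omega-1)/(2\omega+1)+o(1)}$~\cite{YuZ04}. The latter exponent is at least $7/5$.

\begin{theorem}\label{thm:hard}
Fix an integer $r\ge1$. From an instance of {\sc 4-Cycle} we can build, in $\Oh(m^{1+2/r})$ time, an integer $K=\Oh(m^{1/r})$ and a graph $G$ with a feedback vertex set of size $4r+5$. They satisfy $\delta(G)\le2K$, with equality if and only if the instance is positive.
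\end{theorem}

\begin{corollary}\label{cor:hard}
Suppose that there are constants $c\ge1$ and $c'\ge0$ with the following property. For every fixed $k$, the hyperbolicity of a graph given with a feedback vertex set of size $k$ can be computed in $\Oh(n^c(\delta+1)^{c'})$ time. Then {\sc 4-Cycle} and triangle detection can be solved in $\Oh(m^{c+\epsilon})$ time for every $\epsilon>0$.
\end{corollary}

The corollary follows by taking $r\ge(2c+c')/\epsilon$. It applies to treewidth and clique-width too, since both are bounded in terms of the feedback vertex number. In particular, a combinatorial algorithm that improves the exponent $3/2$ of Theorem~\ref{thm:small} would detect triangles combinatorially in truly subcubic time. The same would then hold for Boolean matrix multiplication~\cite{VW18}.

As in earlier reductions~\cite{BCH16,FKM19}, we look for a quadruple whose diagonals both realize the diameter. We will need the following standard bound:
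\begin{equation}\label{eq:diag}
\Delta(u_1,u_2,v_1,v_2)\le\min\{d(u_1,u_2),\,d(v_1,v_2)\}.
\end{equation}
It holds because, by the triangle inequality, the four sides add up to at least twice either diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $K=\max\{2,\lceil m^{1/r}\rceil\}$. For $i\in\{1,2\}$, let $E_i$ be the set of edges between $W_i$ and $C$, and let $F_i$ be the set of edges between $W_i$ and $C'$. We may assume these four sets to be non-empty. Each edge of the instance becomes a vertex of $G$, called a {\em terminal}. Its {\em colour} is its end in $C\cup C'$. We number the vertices of $C$, and those of $C'$, with $r$ digits in base $K$. We write $c_j(u)\in\{0,\ldots,K-1\}$ for the $j$-th digit of the colour of $u$.

A {\em link} is a path whose inner vertices are new. The graph $G_0$ consists of the terminals and of the following {\em connectors}, with their links.
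\begin{itemize}
\item For $a\in W_1\cup W_2$, the connector $g_a$ has a link of length $K$ to each terminal incident to $a$.
\item The connector $g_{12}$ has a link of length $K$ to each terminal of $E_1\cup F_2$. So does $g_{21}$ for $E_2\cup F_1$.
\item For $i\in\{1,2\}$, the connector $g_{ii}$ has a link of length $K+1$ to each terminal of $E_i\cup F_i$.
\item For $1\le j\le r$ and each sign, the connector $e_j^\pm$ has a link of length $2K\pm c_j(u)$ to each $u\in E_1$, and one of length $2K\mp c_j(u)$ to each $u\in E_2$. The connectors $f_j^\pm$ are linked to $F_1$ and $F_2$ in the same way.
\end{itemize}
All links have length at least $K$, with equality only in the first two items. We obtain $G$ by adding a vertex $o$, with a link of length $2K-1$ to every non-terminal vertex of $G_0$.

The graph $G$ has size $\Oh(rmK^2)$. Delete $o$ and all connectors except the $g_a$'s, which makes $4r+5$ vertices. Each terminal is then linked to only one remaining connector, so we are left with a forest.

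\smallskip
Terminals are at distance exactly $2K$ from $o$, and all other vertices are closer to $o$. Hence all distances are at most $4K$, and only two terminals can be at distance $4K$. A path between two distinct terminals has length at least $4K$ if it goes through $o$, or if it uses four or more links of $G_0$. Any other such path consists of two links to a common connector. We deduce the following for two distinct terminals $u,v$.
\begin{itemize}
\item[(a)] $d(u,v)\ge2K$, with equality if and only if both are linked to the same connector of the form $g_a$, $g_{12}$ or $g_{21}$.
\item[(b)] If $u\in E_1$ and $v\in E_2$, or if $u\in F_1$ and $v\in F_2$, then $d(u,v)=4K-\max_j|c_j(u)-c_j(v)|$. This exceeds $2K$, and it equals $4K$ exactly when the colours agree.
\item[(c)] Any other two terminals share a connector $g_{ij}$, and so $d(u,v)\le2K+2<4K$.
\end{itemize}
By~\eqref{eq:diag}, $\delta(G)\le2K$. A solution of the instance gives terminals $u_i\in E_i$ and $v_i\in F_i$ with both diagonals equal to $4K$ and all sides equal to $2K$. Then $\Delta=4K$.

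Conversely, let $\Delta(u_1,u_2,v_1,v_2)=4K$. By~\eqref{eq:diag}, both diagonals equal $4K$, so the four vertices are terminals. They are distinct, because $u_i=v_j$ would imply $\Delta\le0$. Opposite sides add up to at most $4K$, so by (a) every side equals $2K$. By (b) and (c), each diagonal joins two terminals of the same colour, either between $E_1$ and $E_2$ or between $F_1$ and $F_2$. If both diagonals were of the same kind, then by (b) some side would exceed $2K$. So, after renaming, $u_i\in E_i$ and $v_i\in F_i$. By (a), $u_i$ and $v_i$ have the same end in $W_i$. These four edges form a solution.
\end{proof}

Our proof of Theorem~\ref{thm:main} relies on unit weights, through the inequality $d(u,v)<s(x)$. We now show that a subquadratic algorithm for arbitrary weights would give one for 4SUM. In that problem we are given four non-empty sets $E_1,E_2,F_1,F_2$ of $n$ integers in total. We must decide whether one can pick a number from each set so that the sum is zero.

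\begin{theorem}\label{thm:4sum}
4SUM reduces in linear time to computing the hyperbolicity of a graph with $n+5$ vertices, positive integer edge weights and a vertex cover of size five.
\end{theorem}

\begin{proof}
Let $K\ge10$ be an integer that is at least ten times every absolute value in the input. Create one terminal per number, and five vertices $o,g_{11},g_{22},g_{12},g_{21}$. Join a terminal of value $z$ in $E_i\cup F_j$ to $g_{ij}$, with weight $10K+z$ if $i=j$ and $10K-z$ otherwise. Join $o$ to each terminal with weight $19K$, and to each $g_{ij}$ with weight $10K$.

Between two terminals, a path through $o$ or with at least four edges has weight at least $38K$. So a pair in $E_1\times E_2$ or in $F_1\times F_2$ is at distance $38K$, and the distance from $E_i$ to $F_j$ is realized through $g_{ij}$. If $u_i\in E_i$ and $v_i\in F_i$ have values of sum $\Sigma$, we get
$$\Delta(u_1,u_2,v_1,v_2)=76K-\max\{40K+\Sigma,\ 40K-\Sigma\}=36K-|\Sigma|>29K.$$
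All pairs other than those at distance $38K$ above are at distance at most $29K$. By~\eqref{eq:diag}, they are not diagonals of an optimal quadruple. If both diagonals join $E_1$ to $E_2$, or both join $F_1$ to $F_2$, then two opposite sides add up to $76K$ and $\Delta\le0$. Hence $2\delta=36K-\min|\Sigma|$.
\end{proof}

\section{Open problem}\label{sec:pb}

For bounded clique-width, we have shown that hyperbolicity takes truly subquadratic time, and that it is at least as hard as {\sc 4-Cycle}. When $\delta=n^{o(1)}$, our algorithm matches the best combinatorial exponent known to us for the latter problem. For unrestricted $\delta$ there remains a gap between $3/2$ and $9/5$. The two phases of our algorithm balance at hubs with about $n^{4/5}$ descendants, where we solve many sparse convolutions independently of each other. Can they be solved together, so that the hyperbolicity is computed in $2^{\Oh(k)}n^{3/2+\epsilon}$ time for all values of $\delta$?

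\end{document}
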